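\documentclass[11pt, oneside]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\cp}{cp}
\def\C {{\mathcal C}}
\def\N {{\mathcal N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\title{Tight Bounds on Feedback Vertex Sets of Planar Graphs in Terms of Face-Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A face-packing of a planar graph is a set of disjoint cycles that bound faces in a common embedding.
Strengthening Jones' conjecture, Bonamy et al.\ conjectured that if a largest face-packing of a planar graph has $k$ cycles, then the graph has a feedback vertex set of size at most $2k$.
We disprove this conjecture and determine the correct bound.
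For every $k\geq 1$, we show that $3k-1$ vertices always suffice, and that some planar graph of maximum degree four requires that many.
We also show that the optimal constant in place of $2$ is $\frac94$ for subcubic graphs and $\frac{13}{6}$ for 3-connected cubic graphs.
The last two results are obtained by charging an error term to disjoint exceptional subgraphs of odd cycle rank.
\end{abstract}

\section{Introduction}

Our graphs have no loops or parallel edges unless they are called multigraphs, and disjoint always means vertex-disjoint.
A set of vertices of a graph $G$ is a {\em feedback vertex set} if its deletion leaves a forest, and $\phi(G)$ denotes the smallest size of such a set.
Let $\cp(G)$ be the largest number of disjoint cycles in $G$.
Then $\cp(G)\leq\phi(G)$, and Erd\H{o}s and P\'osa \cite{EP} proved that $\phi(G)=O(k\log k)$ when $\cp(G)<k$.

For planar graphs the dependence is linear.
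The following statement of Kloks, Lee and Liu \cite{KLL} is known as Jones' conjecture.

\begin{conj}[\cite{KLL}]\label{jones}
Every planar graph $G$ satisfies $\phi(G)\leq 2\cp(G)$.
\end{conj}

The best published general bound is $\phi(G)\leq 3\cp(G)$, found independently in \cite{CGH,CFS,MYZ}.
A graph is {\em subcubic} if its maximum degree is at most three.
Building on work of Munaro \cite{M}, Bonamy et al.\ \cite{BDM} proved Conjecture \ref{jones} for subcubic graphs.

A {\em face-packing} of a planar graph $G$ is a set of disjoint cycles such that, in some embedding of $G$, each of them is the boundary of a face.
Let $\fp(G)$ be the largest size of a face-packing of $G$, so that $\fp(G)\leq\cp(G)$.
Bonamy et al.\ ended their paper with a stronger conjecture.

\begin{conj}[{\cite[Conjecture 2]{BDM}}]\label{face conj}
Every planar graph $G$ satisfies $\phi(G)\leq 2\fp(G)$.
\end{conj}

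They pointed out that the argument giving $\phi(G)\leq 3\cp(G)$ does not even give $\phi(G)\leq 3\fp(G)$.
B\"arnkopf and Gy\H{o}ri \cite{BG} verified Conjecture \ref{face conj} for plane graphs in which one face is adjacent to all the others, a class that includes the Halin graphs.

We show that Conjecture \ref{face conj} is false and find the bounds that replace it.

\begin{thm}\label{main thm}
If $G$ is a planar graph that is not a forest, then $\phi(G)\leq 3\fp(G)-1$.
\end{thm}

\begin{thm}\label{subcubic thm}
Let $G$ be a subcubic planar graph, and let $k=\fp(G)$.
	\begin{enumerate}
		\item We have $\phi(G)\leq\max\{2k,\frac{9k-4}{4}\}$.
		\item If $G$ is 3-connected, then $\phi(G)\leq\max\{2k,\frac{13k-4}{6}\}$.
	\end{enumerate}
\end{thm}

Each of these three bounds is attained infinitely often.

\begin{thm}\label{examples}
There exist planar graphs $G$ of each of the following kinds.
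	\begin{enumerate}
		\item For every $k\geq1$, a 2-connected graph of maximum degree four with $\fp(G)=k$ and $\phi(G)=3k-1$.
		\item For every $k\geq3$, a 3-connected graph with $\fp(G)\leq k+1$ and $\phi(G)\geq 3k$.
		\item For every $k\geq2$, a 2-connected cubic graph with $\fp(G)=4k$ and $\phi(G)=9k-1$.
		\item For every $k\geq0$, a 3-connected cubic graph with $\fp(G)=6k+10$ and $\phi(G)=13k+21$.
	\end{enumerate}
\end{thm}

Together, the three theorems give the optimal constants.

\begin{cor}\label{constants}
The least real number $c$ such that $\phi(G)\leq c\cdot\fp(G)$ holds throughout a class of graphs is
	\begin{enumerate}
		\item $3$ for planar graphs, for 3-connected planar graphs, and for planar graphs of maximum degree at most $\Delta$, where $\Delta\geq4$ is fixed;
		\item $\frac94$ for subcubic planar graphs;
		\item $\frac{13}{6}$ for 3-connected cubic planar graphs.
	\end{enumerate}
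\end{cor}

The first statement of Corollary \ref{constants} strengthens the bound of \cite{CGH,CFS,MYZ} from cycle packings to face-packings, and shows that in this form it cannot be improved.
The other two show that Conjecture \ref{face conj} fails even in classes where Conjecture \ref{jones} is a theorem.
Our smallest counterexample has 14 vertices.
None of our examples contradicts Conjecture \ref{jones}, which we do not resolve.

Our treatment of subcubic graphs resembles that of Kelly and Liu \cite{KL}, who bounded $\phi$ for planar graphs of girth at least five.
(Their bound of one fifth of the number of edges has since been extended to every girth by Chen, Li and Wang \cite{CLW}.)
Kelly and Liu compare $\phi(G)$ with a linear function of the numbers of vertices and edges, and they collect the excess in an error term contributed by disjoint exceptional 2-connected subgraphs.
All of their exceptional graphs have odd cycle rank.
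Our bound has a similar form, with half the number of faces as the linear function, since by the Four Color Theorem this is at most $2\fp(G)$.
As there is no girth hypothesis here, every 2-connected subgraph of odd cycle rank may be exceptional, and we locate these subgraphs with a theorem of Nebesk\'y \cite{N}.
The error term then depends on how they are nested in the plane, and our cubic examples are assembled from copies of one graph, which is also exceptional in \cite{KL}, so as to maximize it.

Vertices of larger degree call for a separate induction, which works with a fixed embedding.
Two distinct faces of a plane multigraph {\em touch} if some vertex is incident with both.
A set of faces is {\em independent} if no two of them touch, and $\alpha(G)$ is the largest size of an independent set of faces of $G$.
We deduce Theorem \ref{main thm} from the following.

\begin{thm}\label{plane thm}
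Every plane multigraph $G$ satisfies $\phi(G)\leq 3\alpha(G)-1$.
\end{thm}

Section \ref{sec:reduction} contains this deduction.
Section \ref{sec:exceptional} introduces the exceptional subgraphs and the constructions for Theorem \ref{examples}.
Theorems \ref{subcubic thm} and \ref{plane thm} are proved in Sections \ref{sec:subcubic} and \ref{sec:plane}, respectively.

We close the introduction with some terminology and standard facts.
Plane multigraphs are drawn on the sphere.
A vertex of degree $d\geq1$ has $d$ {\em corners}, one between each two consecutive edge-ends, and each corner lies in a face.
The {\em cycle rank} of a connected graph $G$ is $\beta(G)=|E(G)|-|V(G)|+1$, so a connected plane graph has $\beta(G)+1$ faces.
If a plane multigraph is not a forest, then the boundary of each face contains a cycle, and in a 2-connected plane graph the boundary of each face is a cycle.
By Whitney's theorem \cite{W}, a 3-connected planar graph has the same facial cycles in all embeddings.
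Touching faces of a 2-connected subcubic plane graph share an edge.
Hence, by the Four Color Theorem \cite{RSST}, the faces of such a graph have a {\em proper coloring}, meaning a partition into four independent sets.
Finally, subdividing an edge changes neither $\phi$ nor $\fp$.

\section{Reducing Theorem \ref{main thm} to a fixed embedding}\label{sec:reduction}

This section compares $\alpha$ with $\fp$ and derives Theorem \ref{main thm} from Theorem \ref{plane thm}.

\begin{lemma}\label{blocks}
Let $\C$ be a set of disjoint cycles in a planar graph $G$.
If for every block $B$ of $G$ the members of $\C$ contained in $B$ form a face-packing of $B$, then $\C$ is a face-packing of $G$.
\end{lemma}

\begin{proof}
We use induction on the number of blocks, and may assume that there are at least two.
Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are unions of fewer blocks and share at most one vertex.
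By induction, each $G_i$ has an embedding in which we can reserve, for each member of $\C$ in $G_i$, one face bounded by it.

Let $v_i$ be a vertex of $G_i$, chosen to be the common vertex if there is one.
At most one reserved face of $G_i$ is incident with $v_i$.
If one is, then $v_i$ lies on a cycle and so is incident with a second face.
Thus some unreserved face of $G_i$ is incident with $v_i$.
Using these as the outer faces, draw $G_1$ and $G_2$ side by side, and identify $v_1$ with $v_2$ if they are the same vertex.
All reserved faces are faces of the resulting embedding of $G$.
\end{proof}

\begin{lemma}\label{alpha fp}
If $G$ is a plane graph that is not a forest, then $\alpha(G)\leq\fp(G)$.
\end{lemma}

\begin{proof}
For each face $f$ in a largest independent set of faces, choose a cycle $C_f$ in the boundary of $f$.
These cycles are disjoint.
Let $B$ be the block containing $C_f$, with the embedding inherited from $G$.
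The face of $B$ that contains $f$ is bounded by a cycle containing $C_f$, hence by $C_f$ itself.
So Lemma \ref{blocks} applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main thm} assuming Theorem \ref{plane thm}.}
Fix any embedding of $G$.
By Theorem \ref{plane thm} and Lemma \ref{alpha fp}, we have $\phi(G)\leq3\alpha(G)-1\leq3\fp(G)-1$.
\qed

\bigskip

The next observation is needed in both Section \ref{sec:subcubic} and Section \ref{sec:plane}.

\begin{lemma}\label{subgraph}
Let $G'$ be a subgraph of a plane multigraph $G$.
If two faces of $G$ touch, then the faces of $G'$ containing them are equal or touch.
In particular, $\alpha(G')\leq\alpha(G)$.
\end{lemma}

\begin{proof}
Let $v$ be incident with both faces.
If $v\in V(G')$, then $v$ is incident with the faces of $G'$ containing them.
Otherwise both are contained in the face of $G'$ in which the point $v$ lies.
For the last statement, choose one face of $G$ inside each member of an independent set of faces of $G'$.
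\end{proof}

\section{Exceptional Subgraphs}\label{sec:exceptional}

We first show that $\phi$ is controlled in subcubic graphs by disjoint subgraphs of odd cycle rank.
We then arrange such subgraphs so that they contribute few facial cycles.

For a connected graph $G$, let $\xi(G)$ be the minimum, over all spanning trees $T$, of the number of components of $G-E(T)$ that have an odd number of edges.
For $A\subseteq E(G)$, let $c(A)$ be the number of components of $G-A$, and let $b(A)$ be the number of those that have odd cycle rank.

\begin{thm}[Nebesk\'y \cite{N}]\label{nebesky}
Every connected graph $G$ satisfies
$$\xi(G)=\max_{A\subseteq E(G)}\big(c(A)+b(A)-|A|-1\big).$$
\end{thm}

The next lemma is essentially known.
Ueno, Kajitani and Gotoh \cite{UKG} expressed $\phi$ for subcubic graphs through matroid parity, and the formula $\phi=(\beta+\xi)/2$ for connected cubic graphs can be found in \cite{RYZ}.
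We derive the form that we need.

\begin{lemma}\label{pieces}
Every connected subcubic graph $G$ has disjoint 2-connected subgraphs $H_1,\dots,H_p$, each of odd cycle rank, such that $2\phi(G)\leq\sum_{i=1}^p(\beta(H_i)+1)$.
\end{lemma}

\begin{proof}
A connected graph with $t$ edges has an orientation in which at most one vertex has odd in-degree: orient the edges outside a rooted spanning tree arbitrarily, and correct the parities from the leaves to the root.
At most $\lceil t/2\rceil$ vertices then have positive in-degree, and they meet every edge.
Apply this to each component of $G-E(T)$, where $T$ attains $\xi(G)$.
The chosen vertices meet all $\beta(G)$ edges outside $T$, so $2\phi(G)\leq\beta(G)+\xi(G)$.

Let $A$ attain the maximum in Theorem \ref{nebesky}, and let $K_1,\dots,K_{c(A)}$ be the components of $G-A$.
Since $\beta(G)=\sum_i\beta(K_i)+|A|-c(A)+1$, we obtain
$$\phi(G)\leq\frac12\Big(\sum_i\beta(K_i)+b(A)\Big)=\sum_i\Big\lceil\frac{\beta(K_i)}{2}\Big\rceil.$$
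The last sum does not decrease if we delete a cut-edge of some $K_i$ and replace $K_i$ by the two resulting components.
Nor does it decrease if we delete an edge of a cycle from some $K_i$ of even cycle rank, or discard a one-vertex $K_i$.
When none of these steps is possible, each remaining subgraph has odd cycle rank and no cut-edge.
Being subcubic, it is 2-connected.
\end{proof}

If $G$ is planar, then a proper coloring of the faces of $H_i$ yields at least $(\beta(H_i)+1)/4$ disjoint cycles in $H_i$.
So Lemma \ref{pieces} recovers the subcubic case of Conjecture \ref{jones}.
These cycles need not bound faces of $G$, however, and the following operation exploits this.

Let $d\in\{2,3\}$.
Let $G_1$ and $G_2$ be disjoint $d$-connected planar graphs, and let $u_i$ be a vertex of degree $d$ in $G_i$.
To {\em link} $G_1$ and $G_2$ at $u_1$ and $u_2$, delete these two vertices and add a new cycle $W=w_1w_2\cdots w_{2d}w_1$.
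Then match the former neighbors of $u_1$ to the vertices $w_j$ with $j$ odd, and match the former neighbors of $u_2$ to the vertices $w_j$ with $j$ even.
We call $W$ the {\em linking cycle}.

\begin{lemma}\label{link}
A graph $G$ obtained by linking $G_1$ and $G_2$ is planar and $d$-connected, and $\fp(G)\leq\fp(G_1)+\fp(G_2)$.
\end{lemma}

\begin{proof}
Draw $G_1-u_1$ on one side of $W$ and $G_2-u_2$ on the other.
Since $d\leq3$, the matching edges can be added without crossings, after a reflection of each side if necessary.

Consider the simpler operation of deleting a vertex of degree $d$ from each of two $d$-connected graphs and matching the two neighborhoods.
It preserves $d$-connectivity.
Indeed, if fewer than $d$ vertices are removed from one side only, then every remaining vertex of that side can reach the other side, which is connected.
If $d=3$ and one vertex is removed from each side, then both sides stay connected and a matching edge survives.
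Linking consists of two such operations, where the middle graph is the cube if $d=3$ and a subdivision of $K_4$ if $d=2$.
So $G$ is $d$-connected.

Now fix a face-packing $\C$ of $G$ and an embedding that realizes it.
There is a path from $w_1$ to $w_3$ through $G_1-u_1$, and a path from $w_2$ to $w_4$ through $G_2-u_2$.
These paths are disjoint and their ends alternate on $W$, so they lie on different sides of $W$.
Hence $W\notin\C$, and every member of $\C$ meets $G_1-u_1$ or $G_2-u_2$.

At most three edges leave $G_1-u_1$, so at most one member of $\C$ uses any of them.
If one does, then its part outside $G_1-u_1$ is a path $P$ between two vertices $w_j$ with $j$ odd.
Otherwise let $P=w_1w_2w_3$.
When $d=3$, add to $P$ a shortest path in $G-V(G_1-u_1)$ from the third such vertex to $P$.
Together with $G_1-u_1$ and its matching edges, this gives a subdivision of $G_1$ that contains every member of $\C$ meeting $G_1-u_1$.
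Those cycles still bound faces in the inherited embedding, so there are at most $\fp(G_1)$ of them.
The same holds for $G_2$.
\end{proof}

Let $Z$ be the plane graph consisting of a cycle $t_1s_1s_2t_2s_3t_3t_1$ and a vertex $z$ inside it that is adjacent to $t_1,t_2,t_3$.
It is a subdivision of $K_4$, so $\phi(Z)=2$, and it belongs to the exceptional family $\mathcal F_{4,1}$ of \cite{KL}.
Its three inner faces are all incident with $z$, and each of them is incident with a vertex of the path $s_3t_3t_1s_1$.

Let $P$ be a 3-connected cubic plane graph, and suppose that each face $f$ of $P$ is assigned an incident vertex $v_f$, with distinct faces receiving distinct vertices.
Let $P^*$ be obtained by replacing every $v_f$ by a copy of $Z$.
The three edges at $v_f$ are attached to $s_1,s_2,s_3$ in such a way that the boundary of $f$ runs along $s_3t_3t_1s_1$.

\begin{lemma}\label{star}
The graph $P^*$ is 3-connected, cubic and planar, and $\fp(P^*)$ is at most the number of faces of $P$.
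\end{lemma}

\begin{proof}
Contracting triangles three times, starting with $zt_3t_1$, turns $Z$ into a single vertex.
So $P^*$ arises from $P$ by repeatedly replacing a vertex by a triangle, and this preserves being 3-connected, cubic and planar.
For each face $f$ of $P$, the corresponding face of $P^*$ and the three inner faces of the copy of $Z$ replacing $v_f$ pairwise touch.
These sets of four partition the faces of $P^*$.
By Whitney's theorem, a face-packing uses at most one face from each set.
\end{proof}

\noindent{\bf Proof of Theorem \ref{examples} assuming Theorems \ref{main thm} and \ref{subcubic thm}.}
It suffices to construct graphs for which $\fp$ is at most, and $\phi$ is at least, the stated value.
The equalities in Statements 1, 3 and 4 then follow from Theorems \ref{main thm} and \ref{subcubic thm}.
By linking graphs {\em in a row}, we mean linking each one to the next.
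By linking {\em at an edge}, we mean subdividing it once and linking at the new vertex.
In each construction, planarity, connectivity and the bound on $\fp$ come from Lemma \ref{link}.
The bound on $\phi$ comes from a collection of disjoint subdivisions of $K_4$ and linking cycles.

Let $K_5^-$ be $K_5$ with an edge deleted.
It is planar and 3-connected, and it has no two disjoint cycles, so $\fp(K_5^-)=1$.
Let $w$ be one of its two vertices of degree three, and note that $K_5^--w=K_4$.

For Statement 1, link $k$ copies of $K_5^-$ in a row, at distinct edges incident with $w$.
The maximum degree is four, $\fp\leq k$, and $\phi\geq2k+(k-1)$.
For $k=2$ this is a graph on 14 vertices with $\phi=5$ and $\fp=2$.

For Statement 2, start with the wheel with $k$ spokes, which has no two disjoint cycles.
At each of its $k$ rim vertices in turn, link a new copy of $K_5^-$ at $w$.
Then $\fp\leq k+1$ and $\phi\geq2k+k$.

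For Statement 3, assign the four vertices of $K_4$ to its four faces.
This is possible because the incidence graph is a regular bipartite graph.
By Lemma \ref{star}, $\fp(K_4^*)\leq4$.
Link $k$ copies of $K_4^*$ in a row, at distinct edges that lie in no copy of $Z$.
The result is cubic, $\fp\leq4k$, and $\phi\geq2\cdot4k+(k-1)$.

For Statement 4, let $P$ be the prism with triangles $a_1a_2a_3$ and $b_1b_2b_3$ and edges $a_ib_i$.
To the faces
$$a_1a_2a_3,\quad b_1b_2b_3,\quad a_1a_2b_2b_1,\quad a_2a_3b_3b_2,\quad a_3a_1b_1b_3$$
assign $a_2,b_1,b_2,a_3,b_3$, respectively, leaving $a_1$ unassigned.
Let $Q$ be the cube, with two antipodal vertices left unassigned.
Each face of $Q$ contains three of the other six vertices, so these can be assigned to the six faces.
Link $P^*$, then $k$ copies of $Q^*$, then a second copy of $P^*$ in a row, at the unassigned vertices.
The result is 3-connected and cubic, $\fp\leq6k+10$, and $\phi\geq2(6k+10)+(k+1)$.
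\qed

\section{Proof of Theorem \ref{subcubic thm}}\label{sec:subcubic}

The 2-connected blocks of a subcubic graph are pairwise disjoint.
So $\phi(G)$ is the sum of their values of $\phi$, and by Lemma \ref{blocks}, $\fp(G)$ is at least the sum of their values of $\fp$.
The function $\max\{2k,\frac{9k-4}{4}\}=2k+\max\{0,\frac k4-1\}$ is increasing and superadditive for $k\geq0$.
We may therefore assume that $G$ is 2-connected.

Fix an embedding of $G$ and put $k=\fp(G)$.
Let $H_1,\dots,H_p$ be given by Lemma \ref{pieces}.
We call them {\em pieces}, and write $\beta_i=\beta(H_i)$ and $H=H_1\cup\dots\cup H_p$.
If $p=1$, then a proper coloring of the faces of $H_1$ and Lemmas \ref{alpha fp} and \ref{subgraph} give $2\phi(G)\leq\beta_1+1\leq4\alpha(H_1)\leq4k$, as required.
So we assume from now on that $p\geq2$.

The faces of $H$ will be called {\em regions}.
Each face $F$ of a piece contains exactly one region whose boundary includes the cycle bounding $F$.
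The boundary of a region $R$ is a union of such cycles, at most one from each piece.
Let $j(R)$ be their number.
We say that $R$ is {\em plain} if $j(R)=1$, in which case $R$ is a face of a piece and contains no other piece.
Otherwise $R$ is a {\em junction}.
Since $p\geq2$, every piece borders at least one junction.
An {\em end-piece} is a piece that borders exactly one junction.

Let $s_i$ be the number of plain regions bordering $H_i$, and let $s=\sum_is_i$.
Note that $s_i=\beta_i$ is odd when $H_i$ is an end-piece.
Let $\ell$ be the number of end-pieces, let $h$ be the number of junctions, and let $J$ be the sum of $j(R)$ over all junctions $R$.

\begin{claim}\label{tree count}
$2\phi(G)\leq s+J$ and $2h\geq J-\ell+2$.
\end{claim}

\begin{proof}
Counting the faces of all pieces gives $s+J=\sum_i(\beta_i+1)$, so the first inequality is Lemma \ref{pieces}.
By Euler's formula for $H$, we have $s+h=1+\sum_i\beta_i$, and hence $p=J-h+1$.
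Every piece other than an end-piece borders at least two junctions.
Thus $J\geq2p-\ell=2J-2h+2-\ell$, which is the second inequality.
\end{proof}

\begin{claim}\label{plain count}
$k\geq\ell$ and $5k\geq s+2\ell$.
\end{claim}

\begin{proof}
A proper coloring of the faces of $H_i$ yields an independent set of at least $\lceil s_i/4\rceil$ plain regions bordering $H_i$.
Plain regions bordering different pieces do not touch.
By Lemmas \ref{alpha fp} and \ref{subgraph},
$$k\geq\alpha(H)\geq\sum_i\lceil s_i/4\rceil.$$
This gives $k\geq\ell$.
Moreover, $5\lceil s_i/4\rceil\geq s_i$ for every $i$.
If $H_i$ is an end-piece, then $5\lceil s_i/4\rceil\geq s_i+2$.
This is clear when $s_i=1$, and for odd $s_i\geq3$ it follows from $5(s_i+1)/4\geq s_i+2$.
Summing over $i$ gives $5k\geq s+2\ell$.
\end{proof}

For a junction $R$, let $n(R)$ be the number of faces of $G$ contained in $R$.
By Claim \ref{tree count}, $2\phi(G)$ is at most the number of faces of $G$ plus $\sum_R(j(R)-n(R))$, where the sum is over all junctions.
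This sum is our error term, and to control it we need lower bounds on $n(R)$.

The complement of $R$ in the sphere consists of $j(R)$ disjoint closed discs, each containing a piece.
Shrinking each disc to a vertex turns $G$ into a connected plane multigraph $G_R$ whose faces are the faces of $G$ in $R$.
As $G$ is 2-edge-connected and $j(R)\geq2$, every vertex of $G_R$ has degree at least two.
Euler's formula gives
\begin{equation}\label{euler}
n(R)=2+\frac12\sum_{v\in V(G_R)}(\deg_{G_R}(v)-2).
\end{equation}

\begin{claim}\label{3-connected}
If $G$ is 3-connected, then $13k\geq6\phi(G)+4$.
\end{claim}

\begin{proof}
At least three edges leave each disc, so $n(R)\geq2+j(R)/2$ for every junction $R$ by (\ref{euler}).
Hence $G$ has at least $s+2h+J/2$ faces.
A proper coloring shows that it has at most $4k$ faces.
By Claim \ref{tree count},
$$8k\geq2s+4h+J\geq2s+3J-2\ell+4.$$
Adding the second inequality of Claim \ref{plain count} gives $13k\geq3(s+J)+4\geq6\phi(G)+4$.
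\end{proof}

This proves Statement 2.
For Statement 1, we must use the freedom to change the embedding.

Let $H_i$ be an end-piece, and let $R$ be the junction that it borders.
Let $D_i$ be the disc of the complement of $R$ that contains $H_i$.
Then $D_i$ is the union of $H_i$ and its $\beta_i$ plain regions, so the discs of different end-pieces are disjoint.
We call $H_i$ {\em reversible} if the vertex of $G_R$ corresponding to $D_i$ has degree two.
Let $\ell'$ be the number of reversible end-pieces.

\begin{claim}\label{flips}
$4k\geq s+\ell'+\sum_Rn(R)$, where the sum is over all junctions.
\end{claim}

\begin{proof}
Fix a proper coloring of the faces of $G$, and let $H_i$ be a reversible end-piece.
Exactly two edges leave $D_i$.
Their ends in $D_i$ are distinct because $G$ is subcubic, and they divide the boundary of $D_i$ into two paths.
Let $a$ and $b$ be the faces outside $D_i$ that run along these two paths.
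They are distinct, they touch, and no other face outside $D_i$ is incident with a vertex in $D_i$.
Name the colors so that $a$ has color 1 and $b$ has color 2, and let $m_c$ be the number of faces of color $c$ in $D_i$.

Each of the following two changes keeps the coloring proper.
The first is to exchange the colors 3 and 4 inside $D_i$.
The second is to reflect the drawing inside $D_i$, so that the two boundary paths trade places, and to exchange the colors 1 and 2 inside $D_i$.
To check the second, note that a face in $D_i$ touches $a$ after the reflection exactly when it touched $b$ before, and vice versa.

So for any one prescribed color $c$, we can arrange that the number of faces of color $c$ in $D_i$ is $\max\{m_1,m_2\}$ if $c\in\{1,2\}$, and $\max\{m_3,m_4\}$ if $c\in\{3,4\}$.
The sum of these numbers over the four choices of $c$ is even, and it is at least $m_1+m_2+m_3+m_4\geq\beta_i$.
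Since $\beta_i$ is odd, the sum is at least $\beta_i+1=s_i+1$.

The changes do not alter any color outside $D_i$, and they can be made independently for all reversible end-pieces.
Doing this for each of the four colors in turn, always starting from the original embedding and coloring, gives four face-packings of $G$.
Every face outside the discs of the reversible end-pieces is used in exactly one of them, and every plain region contains at least one face of $G$.
So their sizes add up to at least $s+\ell'+\sum_Rn(R)$.
\end{proof}

Each of the $\ell-\ell'$ end-pieces that are not reversible gives a vertex of degree at least three in some $G_R$.
So $\sum_Rn(R)\geq2h+(\ell-\ell')/2$ by (\ref{euler}).
Applying Claims \ref{flips}, \ref{tree count} and \ref{plain count} in this order, we obtain
$$4k\geq s+2h+\frac{\ell}{2}\geq s+J+2-\frac{\ell}{2}\geq2\phi(G)+2-\frac k2.$$
Thus $\phi(G)\leq\frac{9k-4}{4}$, and Theorem \ref{subcubic thm} is proved.

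\section{Proof of Theorem \ref{plane thm}}\label{sec:plane}

Suppose that the theorem fails, and let $G$ be a plane multigraph with $\phi(G)\geq3\alpha(G)$ for which $|V(G)|+|E(G)|$ is as small as possible.
Since $\alpha(G)\geq1$, we have $\phi(G)\geq3$.
We use the minimality of $G$ in the following form:
\begin{equation}\label{minimal}
\text{if $X\subseteq V(G)$ and $1\leq|X|\leq3$, then $\alpha(G)\leq\alpha(G-X)$.}
\end{equation}
Indeed, otherwise $\phi(G)\leq3+\phi(G-X)\leq3\alpha(G-X)+2\leq3\alpha(G)-1$.

\begin{claim}\label{degrees}
$G$ has no cut-edge, and each component of $G$ either is a single vertex with one loop or has minimum degree at least three.
\end{claim}

\begin{proof}
Deleting a cut-edge or an isolated vertex does not change $\phi$, and it does not increase $\alpha$ by Lemma \ref{subgraph}.
So $G$ has neither.
Suppose that $v$ has degree two and is not incident with a loop, and let $G'$ be obtained by suppressing $v$.
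Every feedback vertex set of $G'$ is one of $G$.
The two multigraphs have the same faces, and two faces incident with $v$ are also incident with a neighbor of $v$.
So $\alpha(G')\leq\alpha(G)$, and $G'$ is a smaller counterexample, a contradiction.
\end{proof}

The next claim is a version of the Euler's formula argument behind the bound $\phi\leq3\cp$ of \cite{CGH,CFS,MYZ}.

\begin{claim}\label{cheap face}
There are a face $x$ and a set $X$ of one, two or three vertices incident with $x$ such that every face touching $x$ is incident with a vertex of $X$.
\end{claim}

\begin{proof}
Choose a component $K$ and a face $f_0$ of $K$ such that $f_0$ contains as many other components as possible.
If another component $K'$ were not in $f_0$, then one face of $K'$ would contain $K\cup f_0$, contrary to this choice.
So all faces of $K$ other than $f_0$ are faces of $G$.
If $K$ is a single loop, take its face other than $f_0$ as $x$, and let $X=V(K)$.

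Now assume that $K$ has minimum degree at least three.
Give a corner at a vertex of degree $d$ the weight $\frac12-\frac1d$, and give each face of $K$ a charge equal to $1$ minus the total weight of its corners.
By Euler's formula, the charges sum to $2$.
The charge of $f_0$ is less than $1$, so some other face $x$ has positive charge.
Suppose that $x$ has $t$ corners at vertices of degree three and $r$ corners at vertices of larger degree.
Then $\frac t6+\frac r4<1$.
So for $r=0,1,2,3$ we have $t\leq5,4,2,1$, respectively, and $r\geq4$ is impossible.

We select corners of $x$ so that all $r$ corners of the second kind are selected, and so that along the boundary walk of $x$ every unselected corner lies between two selected ones.
This can be done with $\lceil t/2\rceil$ corners if $r=0$, and with at most $r+\lfloor t/2\rfloor$ corners otherwise.
In every case at most three corners are selected.
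Let $X$ be the set of their vertices.

Suppose that a face $f$ touches $x$ at a vertex $v\notin X$.
Then $v$ has degree three, so a corner of $f$ at $v$ shares an edge with an unselected corner of $x$ at $v$.
The other end of this edge belongs to $X$, and it is incident with $f$.
\end{proof}

Fix such $x$ and $X$, and let $\N$ consist of $x$ and all faces touching $x$.
Since $x$ is incident with every vertex of $X$, all members of $\N$ lie in one face of $G-X$.
The following exchange argument is familiar from work on independent sets in planar graphs; see \cite{CR}, for example.

\begin{claim}\label{clique}
The faces in $\N$ pairwise touch.
\end{claim}

\begin{proof}
Suppose that $f_1,f_2\in\N$ are distinct and do not touch.
Let $f^*$ be the face of $G-X$ that contains the members of $\N$.
Let $I$ be a largest independent set of faces of $G-X$, and choose one face of $G$ inside each member of $I\setminus\{f^*\}$.
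None of the chosen faces belongs to $\N$.
If $f^*\notin I$, add $x$ to them, and if $f^*\in I$, add both $f_1$ and $f_2$.
By Lemma \ref{subgraph}, the result is an independent set of $|I|+1$ faces of $G$, contradicting (\ref{minimal}).
\end{proof}

\begin{claim}\label{no two}
There is no set $Y$ of at most two vertices such that all members of $\N$ lie in one face of $G-Y$.
\end{claim}

\begin{proof}
Suppose that all members of $\N$ lie in the face $f$ of $G-Y$.
Since $\phi(G)\geq3$, the multigraph $G-Y$ is not a forest, so the boundary of $f$ contains a cycle.
A vertex $z$ of this cycle is incident with a second face of $G-Y$.
That face contains a face $x'$ of $G$, and $x'\notin\N$.
Let $G'=G-(Y\cup\{z\})$.
Then $x'$ and all members of $\N$ lie in one face $f^*$ of $G'$.

Take a largest independent set of faces of $G'$, and choose one face of $G$ inside each of its members, choosing $x'$ inside $f^*$ if $f^*$ is a member.
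The chosen faces are independent by Lemma \ref{subgraph}, and none belongs to $\N$.
So we can add $x$ to them, contradicting (\ref{minimal}).
\end{proof}

By Claim \ref{no two}, $X$ has exactly three vertices, say $u,v,w$.
They all lie on the boundary of $x$, which is connected by its construction in Claim \ref{cheap face}, so they have degree at least three by Claim \ref{degrees}.
Applying Claim \ref{no two} to $\{v,w\}$, we find a face $a\in\N$ that is incident with $u$ but with neither $v$ nor $w$.
In the same way there are faces $b,c\in\N$ whose only incident vertices in $X$ are $v$ and $w$, respectively.
The faces $x,a,b,c$ are distinct.

Let $\Gamma$ be the bipartite graph in which each vertex of $G$ is adjacent to the faces incident with it.
Then $\Gamma$ is planar, so it has no $K_{3,3}$ minor.
We use this to show that one vertex is incident with every face in $\N\setminus\{x\}$.
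The argument is related to the description of cliques in map graphs by Chen, Grigni and Papadimitriou \cite{CGP}.

\begin{claim}\label{third face}
Some face other than $x$ and $a$ is incident with $u$.
\end{claim}

\begin{proof}
Since $G$ has no cut-edge, consecutive corners at $u$ lie in different faces.
If the claim fails, then the corners at $u$ alternate between $x$ and $a$, and there are at least four of them.
Take four consecutive corners, lying in $x,a,x,a$.
There is a simple closed curve in $x\cup\{u\}$ that passes through $u$ by way of the first and third corners.
It is disjoint from $a$ and separates the second corner from the fourth, which is impossible because $a$ is connected.
\end{proof}

\begin{claim}\label{center}
Some vertex is incident with all of $a$, $b$ and $c$.
\end{claim}

\begin{proof}
Suppose not.
Let $g$ be a face given by Claim \ref{third face}.
Then $g\in\N\setminus\{x,a,b,c\}$.
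By Claim \ref{clique}, there are vertices $y_b,y_c,q_b,q_c$ such that $y_b$ is incident with $a$ and $b$, $y_c$ with $a$ and $c$, $q_b$ with $g$ and $b$, and $q_c$ with $g$ and $c$.
By the choice of $a,b,c$, we have $y_b,y_c\notin X$, $q_b\notin\{u,w\}$ and $q_c\notin\{u,v\}$.
Since no vertex is incident with all of $a,b,c$, we also have $y_b\notin\{y_c,q_c\}$ and $y_c\neq q_b$.

If $q_b\neq q_c$, then
$$\{x\},\ \{a\},\ \{g\}\qquad\text{and}\qquad\{u\},\ \{b,v,y_b,q_b\},\ \{c,w,y_c,q_c\}$$
are the branch sets of a $K_{3,3}$ minor of $\Gamma$.
If $q_b=q_c$, then this vertex is not in $X\cup\{y_b,y_c\}$, and
$$\{x\},\ \{a\},\ \{g,q_b\}\qquad\text{and}\qquad\{u\},\ \{b,v,y_b\},\ \{c,w,y_c\}$$
are the branch sets of such a minor.
Both cases are impossible.
\end{proof}

Let $y$ be a vertex incident with $a$, $b$ and $c$.
Note that $y\notin X$.

\begin{claim}\label{all at y}
Every face in $\N\setminus\{x\}$ is incident with $y$.
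\end{claim}

\begin{proof}
Suppose that $g\in\N\setminus\{x\}$ is not incident with $y$, so that $g\notin\{a,b,c\}$.
By Claim \ref{cheap face}, $g$ is incident with a vertex of $X$, and by symmetry we may assume that this vertex is $u$.
By Claim \ref{clique}, there is a vertex $q_b$ incident with $g$ and $b$, and a vertex $q_c$ incident with $g$ and $c$.
Neither of them is $y$.
If $q_b\in X$ then $q_b=v$, and if $q_c\in X$ then $q_c=w$.
Therefore
$$\{x\},\ \{a,y\},\ \{g\}\cup(\{q_b,q_c\}\setminus X)\qquad\text{and}\qquad\{u\},\ \{b,v\},\ \{c,w\}$$
are the branch sets of a $K_{3,3}$ minor of $\Gamma$, a contradiction.
\end{proof}

By Claim \ref{all at y}, deleting $y$ merges all faces in $\N\setminus\{x\}$, and deleting $u$ merges $x$ with $a$.
So all members of $\N$ lie in one face of $G-\{u,y\}$, contrary to Claim \ref{no two}.
This finishes the proof of Theorem \ref{plane thm}.

\end{document}
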